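# Counting permutations with at least one gridding: algebraic and non-D-finite monotone grid classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A permutation belongs to a monotone grid class if at least one placement of horizontal and vertical lines divides its plot into monotone cells of prescribed directions. Bevan conjectured in 2015 that such a class has an algebraic generating function whenever every component of its row-column graph contains at most one cycle. We prove this conjecture. We also show that the bound cannot be relaxed: we give an explicit class whose components have two independent cycles each and whose generating function is not D-finite. The search for a gridding can be viewed as a nondeterministic process, resembling the nondeterministic walks of de Panafieu, Lamali and Wallner.

**Keywords.** Permutation classes, grid classes, lattice paths, generating functions, automata.

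## 1 Introduction

Monotone grid classes are among the basic tools in the structure theory of permutation classes. Permutations equipped with a gridding are easy to count. Permutations that merely *admit* a gridding are much harder, because the number of griddings is unbounded and depends on the fine structure of the permutation. Lattice paths present the same difficulty when one counts the sequences of step sets that are compatible with at least one bridge [10]. Here we address this difficulty for grid classes.

### 1.1 Definitions

**Grid classes.** We identify a permutation with its plot. Let $M$ be a matrix with entries in $\{-1,0,1\}$. Its *cell* $(i,j)$ lies in column $i$ from the left and row $j$ from the bottom.

**Definition 1.1 (Griddings).** An *$M$-gridding* of a permutation assigns a cell to each point, so that

- the column index weakly increases from left to right, and the row index weakly increases from bottom to top;
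- the points in cell $(i,j)$ are increasing if $M_{ij}=1$, decreasing if $M_{ij}=-1$, and absent if $M_{ij}=0$.

A *gridded permutation* is a permutation together with a gridding. The class $\mathrm{Grid}(M)$ consists of the permutations with at least one $M$-gridding. Its generating function by length is $F_M(t)$.

**Definition 1.2 (Row-column graph).** The vertices of the bipartite graph $G_M$ are the columns and rows of $M$, and its edges are the nonzero cells. It is a *pseudoforest* if each component contains at most one cycle, that is, has no more edges than vertices.

**Orientations.** The matrix is *oriented* if signs $c_i,r_j$ are given with $M_{ij}=c_ir_j$ for all nonzero cells. We then read column $i$ rightwards if $c_i=1$ and leftwards otherwise, and we read row $j$ upwards if $r_j=1$ and downwards otherwise. For each vertex $v$ of $G_M$, a gridded permutation thus gives a linear order $<_v$ on the points in the edges at $v$. The orders at the two ends of an edge agree on that edge.

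Conversely, every such family of orders describes exactly one gridded permutation. The number of gridded permutations with $m_e$ points in each edge $e$ is therefore

$$\prod_v \frac{\big(\sum_{e\ni v}m_e\big)!}{\prod_{e\ni v}m_e!}. \tag{1.1}$$

### 1.2 Main results

**Theorem 1.3.** *If $G_M$ is a pseudoforest, then $F_M(t)$ is algebraic.*

**Theorem 1.4.** *There is an explicit matrix $M$ such that no component of $G_M$ has more than two independent cycles and $F_M(t)$ is not D-finite.*

Table 1 places these statements among the known ones. Section 2 treats the example, Section 3 proves a counting theorem for bridges, and Section 4 deduces Theorem 1.3 from it.

| Independent cycles per component | Gridded permutations | Grid class |
|---|---|---|
| none | rational [1] | rational [1] |
| at most one | algebraic [4] | **algebraic** (Theorem 1.3) |
| at most two | D-finite, by (1.1) and [14] | **not always D-finite** (Theorem 1.4) |

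*Table 1: The nature of the generating functions.*

### 1.3 Motivation and related work

**Grid classes.** Atkinson [3] found the algebraic generating function of the skew-merged permutations, whose graph is a 4-cycle. Bevan [4, Theorem 4.6] proved algebraicity for the *gridded* permutations of every pseudoforest, which he calls a unicyclic graph, and he conjectured Theorem 1.3. Bevan, Brignall and Ruškuc [6] record the conjecture as open and identify multiple griddings as the obstacle. Asymptotic results appear in [2].

Permutation classes with non-D-finite generating functions are known [12, 16], but to our knowledge no monotone grid class was among them. In our example we use Bevan's growth theorem [5]: both $\mathrm{Grid}(M)$ and its gridded permutations have exponential growth rate equal to the square of the spectral radius of $G_M$.

**Nondeterministic walks.** De Panafieu, Lamali and Wallner [10] (see also [11]) follow all walks compatible with a sequence of step sets at once. They describe the reachable points by a minimum, a maximum and one of finitely many types. The existence of a compatible bridge then becomes a condition on a walk driven by a finite automaton.

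Our arguments resemble this idea in two ways, although we need none of their theorems. In Section 2, the possible positions of the grid lines form an interval between a minimum and a maximum, which yields an exact count. In Sections 3 and 4, a gridded permutation becomes a bridge, and an automaton explores all its other griddings in parallel, leaving only the height as an unbounded parameter.

**Other tools.** Selecting the least gridding comes from [1], and expressing this choice in monadic second-order logic comes from Braunfeld [7]. Opening a cycle at an edge is Bevan's device [4]. The sum in Section 2 is the $M$-sum of [6], and the chains in Section 4 are modelled on the coils of that paper. Our inclusion–exclusion is in the spirit of the cluster method [13].

## 2 A grid class with two cycles per component

Let $N$ have columns $1,\dots,11$ and rows $0,\dots,12$. Its 25 nonzero cells are the *diagonal cells* $(d,d)$, for $1\le d\le 11$, and the following ones.

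| column | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| rows | 5, 11 | 9 | 7 | 10 | 8 | 0, 12 | 2 | 4 | 6 | 3 | 1, 5 |

The diagonal cells and $(1,5)$ have entry $-1$, and the others have entry $1$. We call $(6,0)$ the *bottom cell* and $(6,12)$ the *top cell*. Three properties can be read from the table.

- **(N1)** Two distinct nonzero cells whose coordinates both differ by at most $1$ are consecutive diagonal cells.
- **(N2)** The diagonal is the only sequence of eleven distinct decreasing cells that weakly increases in both coordinates. Indeed, such a sequence through $(1,5)$ has at most nine cells.
- **(N3)** Columns $1,11$ and rows $1,5,11$ form a $K_{2,3}$. A path of 17 edges leads from row 5 to column 6, through the rows and columns numbered $5,8,4,10,3,7,2,9,6$. The bottom and top cells are pendant edges at its end.

The signs $c_1=r_{11}=1$ and $c_{11}=r_1=r_5=-1$ orient the $K_{2,3}$, and they extend along the remaining tree.

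To obtain $M$, split every column and row of $N$ into a first and a second half, in its reading direction. Copy each nonzero entry into the (first, first) quarter and the (second, second) quarter of its cell, with two exceptions. The bottom cell keeps only its first copy, and the top cell keeps only its second copy.

Let $H_h$ be the graph $K_{2,3}$ with a path of $h$ edges attached at a vertex of degree 2. Apart from two isolated vertices, $G_M$ consists of two copies of $H_{18}$. Let $C_h(t)$ be the generating function of the gridded permutations of $H_h$, as given by (1.1).

### 2.1 Minimum and maximum cuts

A *cut* of an $N$-gridded permutation is a set of points that forms an initial segment in every order $<_v$. It is *admissible* if it contains all points of the bottom cell and no point of the top cell. By construction, an $M$-gridding is the same thing as an $N$-gridding together with an admissible cut. Let $\mathcal D$ be the set of $N$-gridded permutations with at least one admissible cut.

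**Lemma 2.1.** *The generating function of $\mathcal D$ is $C_{18}(t)^2/C_{17}(t)$.*

*Proof.* Cuts are closed under union and intersection. So every gridded permutation $\pi$ has a smallest cut $\min(\pi)$ containing the bottom cell, and a largest cut $\max(\pi)$ avoiding the top cell. The admissible cuts are those between the two. One exists exactly when $\min(\pi)$ avoids the top cell.

Let $\mathcal A$, $\mathcal B$ and $\mathcal C$ consist of the gridded permutations in which the top cell, the bottom cell, or both, respectively, are empty. Their generating functions are $C_{18}$, $C_{18}$ and $C_{17}$. Let $\mathcal A_0$, with generating function $A_0$, consist of those $\alpha\in\mathcal A$ for which $\min(\alpha)$ contains every point.

Write $\alpha\boxplus\beta$ for the gridded permutation obtained by putting $\alpha$ before $\beta$ in every order. If $\beta\in\mathcal B$, then $\min(\alpha\boxplus\beta)=\min(\alpha)$. Splitting at the minimum cut therefore gives bijections $\mathcal D\simeq\mathcal A_0\times\mathcal B$ and $\mathcal A\simeq\mathcal A_0\times\mathcal C$. The second gives $A_0=C_{18}/C_{17}$, and the first gives the result. ∎

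**Lemma 2.2.** *If an $N$-gridding $g$ has more than 25 points in every diagonal cell, then it is the only $N$-gridding of its permutation.*

*Proof.* Let $g'$ be an $N$-gridding of the same permutation. For each $d$, two points of the $g$-cell $(d,d)$ share a $g'$-cell, which must be decreasing. Points from different diagonal cells form increasing pairs. These eleven $g'$-cells are therefore distinct and weakly increasing in both coordinates. By (N2), for each $d$ there is a point $x_d$ lying in $(d,d)$ for both griddings.

Comparing any point with the $x_d$ shows that its two column indices differ by at most $1$, and so do its two row indices. By (N1), a point that changes cell moves from some $(d,d)$ to $(d\pm1,d\pm1)$. It then forms an increasing pair with $x_{d\pm1}$ inside a decreasing $g'$-cell, which is impossible. ∎

### 2.2 The generating function

Define $y_0=t$ and $y_{h+1}=t/(1-y_h)$, and let

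$$\mathsf H(z)={}_2F_1\big(\tfrac12,\tfrac12;1;z\big)=\frac2\pi\int_0^{\pi/2}\frac{d\chi}{\sqrt{1-z\sin^2\chi}}.$$

**Proposition 2.3.** *We have*

$$C_h(t)=\frac{\mathsf H(z_h)}{(1-2t-2y_h)\sqrt{1-4t}}\prod_{j=0}^{h-1}\frac1{1-y_j},
\qquad
1-z_h=\frac{(1-2t)^2(1-2y_h)(1-4t-2y_h)}{(1-4t)(1-2t-2y_h)^2}.$$

*Proof.* We sum (1.1) over the edges of the path, starting from its free end and using $\sum_m\binom{n+m}{m}y^m=(1-y)^{-n-1}$. This produces the product in the statement. What remains is the count for $K_{2,3}$ in which the points of the three rows have weights $(x_1,x_2,x_3)=(t,t,y_h)$:

$$\Theta=\sum_{m,n\in\mathbb N^3}\binom{|m|}{m}\binom{|n|}{n}\prod_{r=1}^3\binom{m_r+n_r}{m_r}x_r^{m_r+n_r}.$$

Here $\binom{|m|}{m}$ is a multinomial coefficient. Put $\lambda=1-x_1-x_2-x_3$ and take $t>0$ small. Substituting $\binom{m_r+n_r}{m_r}=\sum_{k_r}\binom{m_r}{k_r}\binom{n_r}{k_r}$, summing over $m$ and $n$, and applying Parseval's identity gives

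$$\Theta=\sum_{k\in\mathbb N^3}\left(\binom{|k|}{k}\frac{x^k}{\lambda^{|k|+1}}\right)^{2}
=\frac1{4\pi^2}\iint_{[0,2\pi]^2}\frac{d\xi\,d\eta}{\lambda^2-|t+te^{i\xi}+y_he^{i\eta}|^2}.$$

Set $P=(1-2t-2y_h)^2$ and $Q=(1-2t)^2$. Integration in $\eta$ yields

$$\Theta=\frac2\pi\int_0^{\pi/2}\frac{d\psi}{\sqrt{(P-4t^2\cos^2\psi)(Q-4t^2\cos^2\psi)}}.$$

The substitution $\tan\psi=\sqrt{1-4t^2/P}\,\tan\chi$ turns this into

$$\Theta=\frac{\mathsf H(z_h)}{\sqrt{P(Q-4t^2)}},\qquad 1-z_h=\frac{Q(P-4t^2)}{P(Q-4t^2)},$$

which is the stated formula. ∎

We now locate the singularities. On $(0,1/6]$, induction shows that $0<y_h\le1/4$, that $y_h$ has positive derivative, and that $y_h<y_{h+1}$. Hence $0<P<Q$, and $z_h$ is finite and positive on this interval. It equals $1$ only at the unique root $\rho_h$ of $4t+2y_h=1$. This is a simple zero of $1-z_h$, and

$$\tfrac16=\rho_0>\rho_1>\rho_2>\cdots.$$

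The function $\mathsf H$ continues analytically along every path avoiding $0$ and $1$. Near $1$, it is the sum of $-\frac1\pi\mathsf H(1-z)\log(1-z)$ and an analytic function [17, §15.8]. It follows that, near $\rho_h$,

$$C_h(t)=U_h(t)\log(\rho_h-t)+V_h(t), \tag{2.1}$$

where $U_h$ and $V_h$ are analytic and $U_h(\rho_h)\neq0$. By Pringsheim's theorem, the radius of convergence of $C_h$ is $\rho_h$.

### 2.3 Proof of Theorem 1.4

Write $F_M=C_{18}^2/C_{17}-R$. By Lemmas 2.1 and 2.2, the coefficients of $R$ are nonnegative. They are bounded by the numbers of elements of $\mathcal D$ having at most 25 points in some diagonal cell $e$.

Deleting those points changes the count by at most a polynomial factor. It leaves a sum $\alpha\boxplus\beta$ of two gridded permutations of the graph $H_{18}-e$. There are two cases.

- If $e$ lies on the path, then $H_{18}-e$ is the disjoint union of some $H_h$ with $h\le16$ and a path. A path has growth rate less than $4$.
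- If $e$ is $(1,1)$ or $(11,11)$, then for every column of $H_{18}-e$, the degrees of its neighbours sum to at most $6$. These sums are the row sums of the squared adjacency matrix restricted to columns. By Bevan's theorem, the growth rate is at most $6$.

Thus $R$ is analytic in the disc $|t|<\rho_{16}$, which contains $\rho_{17}$.

Continue $F_M$ meromorphically along the real axis, passing above $\rho_{18}$, to a point just left of $\rho_{17}$. The resulting branch of $C_{18}$ is analytic at $\rho_{17}$ and is not identically zero. By (2.1), after $n$ turns around $\rho_{17}$ the function $F_M$ becomes

$$F_n=\frac{C_{18}^2}{U_{17}}\cdot\frac1{W+2\pi i n}-R,\qquad W=\frac{C_{17}}{U_{17}}.$$

Since $W$ is not constant, the functions $1/(W+2\pi in)$ are linearly independent over $\mathbb C$. So the $F_n$ span a space of infinite dimension. A linear differential equation with polynomial coefficients satisfied by $F_M$ would be satisfied by every $F_n$, so no such equation exists. ∎

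## 3 Bridges and bottlenecks

Fix a finite alphabet whose letters are *up*, *down* or *flat*, with steps $1$, $-1$ and $0$. Each letter has a weight that is a positive integer power of $t$. The *height* of a word is the sum of its steps, and a *bridge* is a word of height $0$.

In a bridge $w$, let $a_k$ and $b_k$ be the positions of the $k$th up letter and the $k$th down letter. They form *pair $k$*, and the closed interval between them is its *window*. Both ends of the window increase with $k$, so windows are never nested. Two distinct pairs are *adjacent* if their windows meet.

Let $d$ be the distance in this graph on the pairs. Its components are intervals of pairs, separated by the returns to height $0$, and we call them *arches*. If $i<j<l$ and $i$ is adjacent to $l$, then $j$ is adjacent to both. Applying this to an edge of a shortest path gives, for $i\le j\le l$,

$$\max\{d(i,j),d(j,l)\}\le d(i,l),\qquad d(i,j)+d(j,l)\le d(i,l)+1. \tag{3.1}$$

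Fix an integer $K\ge1$. The *ball* of $k$ is the interval of pairs at distance at most $K$ from $k$.

**Definition 3.1 (Bottlenecks).** Pair $k$ is a *bottleneck* if there is a set $X$ of pairs such that

- $X$ agrees with $\{1,\dots,k\}$ outside the ball of $k$;
- when the non-flat letters of $w$ are read in order, membership in $X$ changes at most $K$ times.

Let $B(w)$ be the set of bottlenecks. It contains the set $E(w)$ of first and last pairs of arches, as one sees by taking $X=\{1,\dots,k-1\}$ or $X=\{1,\dots,k\}$. For a set $S$ of pairs, let $\mu_S=\{(a_k,b_k):k\in S\}$.

We use monadic second-order (MSO) logic. Formulas quantify over positions and sets of positions, and they may refer to the letters, to the order $<$, and to a binary relation $\mu$. Transitive closures, the parity of a set, and lexicographic comparisons of labellings are all expressible. The word *definable* always refers to this logic.

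Two classical facts are needed.

- A set of words defined by a sentence not involving $\mu$ is regular [8]. This is the determinization step: an automaton guesses the quantified sets, and the subset construction follows all guesses in parallel.
- An unambiguous context-free language has an algebraic generating function [9]. This applies to the intersection of a regular language with a deterministic context-free language.

**Theorem 3.2.** *For every MSO sentence $\varphi$, the bridges $w$ such that $(w,\mu_{B(w)})$ satisfies $\varphi$ have an algebraic generating function.*

The proof, in Section 3.3, avoids having to certify that a pair is *not* a bottleneck. Call $(w,S,T)$ a *decorated bridge* if $E(w)\subseteq S\subseteq T\subseteq B(w)$. Summing first over $T$ shows that

$$\mathbf 1\big[(w,\mu_{B(w)})\models\varphi\big]=\sum_{E(w)\subseteq S\subseteq T\subseteq B(w)}(-1)^{|T\setminus S|}\,\mathbf 1\big[(w,\mu_S)\models\varphi\big]. \tag{3.2}$$

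In a decorated bridge, a pair is *visible* if it lies within distance $K$ of $T$, and *hidden* otherwise. A *run* is a maximal interval of hidden pairs. We represent $(w,S,T)$ by the word $w$, with $\mu$ matching the visible pairs, with labels for $S$ and $T$, and with a mark on the first letter of each run. The hidden letters are then the unmatched non-flat letters.

Each run lies inside an arch, because $E(w)\subseteq T$. By (3.1), an element of $T$ lies between any two runs, so pairs from different runs are not adjacent. Consequently:

> **(H)** The subword of hidden letters is a concatenation of primitive bridges, whose first letters are exactly the marked letters.

Here a nonempty bridge is *primitive* if none of its nonempty proper prefixes is a bridge. The next proposition says that (H) is the only condition that requires a counter.

**Proposition 3.3.** *Among labelled words with a matching that satisfy (H), the decorated bridges are defined by an MSO sentence.*

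The *arcs* of a word with a matching join consecutive positions, and also join matched positions. A *sweep of width $c$* is a linear order on the positions that agrees with $<$ on the hidden letters and has at most $c$ arcs leaving any initial segment.

**Proposition 3.4.** *There are a constant $c$ and an MSO formula $\theta(x,y,\bar Z)$ such that, on every decorated bridge, $\theta$ defines a sweep of width $c$ for some value of the set parameters $\bar Z$.*

### 3.1 Proof of Proposition 3.3

Require $\mu$ to be an increasing partial matching from up letters to down letters. Call two hidden letters equivalent if they are preceded by equally many matched letters of their own kind, up or down. This is definable through $\mu$. Require the equivalence classes to be factors of the hidden subword, with the marks exactly on their first letters.

By (H), each class is a primitive bridge. It follows that $w$ is a bridge, that $\mu$ only joins an $a_k$ to the corresponding $b_k$, that the classes are the maximal intervals of unmatched pairs, and that consecutive unmatched pairs are adjacent.

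Require $S\subseteq T$ to be sets of matched pairs. The neighbours of a matched pair are the other pairs with a letter in its window. This makes the three remaining conditions definable.

1. *The matched pairs are those within distance $K$ of $T$.* Starting from $T$, pass to the neighbours $K$ times, requiring each time that they be matched. Then require that no other pair be matched.
2. *$E(w)\subseteq T$.* Require the first and last pairs to lie in $T$, as well as any two consecutive nonadjacent pairs. Adjacency can be tested when one of the two pairs is matched, and it is automatic otherwise.
3. *$T\subseteq B(w)$.* For $k\in T$, quantify over the letters of $X$. Inside the ball of $k$, this set must be closed under $\mu$. Outside the ball, it must consist of the up letters before $a_k$ and the down letters before $b_k$. The bound on the number of changes is first-order. ∎

### 3.2 Proof of Proposition 3.4

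We need a familiar fact about forests (compare [15] and [1]), which is used again in Section 4. A *half-edge* is an edge with a single endpoint.

**Lemma 3.5.** *Place finitely many elements on the edges and half-edges of a forest. Give each vertex $u$ a linear order $<_u$ on the elements incident to it, so that the orders at the two ends of an edge agree on that edge. These orders generate a strict partial order $\lhd$. Moreover, if $x\lhd y$, there is a chain*
$$x=x_0<_{u_1}x_1<_{u_2}\cdots<_{u_n}x_n=y$$
*in which $u_1,\dots,u_n$ is a path of the forest.*

*Proof.* Take a shortest nonempty chain from $x$ to $y$, allowing $x=y$. If $u_i=u_{i+1}$, transitivity shortens the chain. Hence $x_i$ lies on the edge $u_iu_{i+1}$. If $u_i=u_{i+2}$, then $x_i$ and $x_{i+1}$ lie on the same edge, so $x_{i-1}<_{u_i}x_{i+2}$ and the chain shortens again. The $u_i$ therefore form a path.

Finally, $x=y$ is impossible. This is clear for $n=1$. For $n=2$ it contradicts the agreement of the orders, and for $n\ge3$ it closes a cycle. ∎

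Consider a decorated bridge. We may assume that it has a non-flat letter, since otherwise $<$ is a sweep.

**Pieces.** Choose a maximal subset $T'\subseteq T$ whose elements are at pairwise distances greater than $2K$. For each $k\in T'$, choose a set $X_k$ as in Definition 3.1. The balls of these elements are disjoint, and each lies in an arch. So the sets $X_k$, the empty set, and the sets $\{1,\dots,l\}$ with $l$ the last pair of an arch form a chain under inclusion. The differences of consecutive members are the *pieces*.

Attach each flat letter to the preceding non-flat letter, or to the first non-flat letter if none precedes it. Each member of the chain is now a set of positions, and at most $K$ arcs leave it.

A run avoids the balls and lies in one arch, so it is contained in one piece. Moreover, a piece contains at most one run. Suppose it contained two. No element of $T'$ would lie between them, but some $j\in T$ would. By maximality, $d(j,k)\le2K$ for some $k\in T'$. One of the two runs would lie between $j$ and $k$, and (3.1) would make it visible.

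Every visible pair is within distance $3K$ of $T'$. By (3.1), the visible pairs of a piece are within distance $3K$ of the at most two elements of $T'$ that bound the piece. Again by (3.1), pairwise nonadjacent pairs $i_1<\dots<i_n$ satisfy $d(i_1,i_n)\ge n-1$. Hence a piece has at most $12K+2$ visible pairs with pairwise disjoint windows.

**Segments.** View a piece as a subword of $w$, and divide it into factors called *segments*. The central segment extends from the first hidden letter to the last. If the piece has no hidden letter, the central segment is its first letter. Moving to the right of the central segment, repeatedly take the longest factor that does not contain both letters of a pair. Do the same to the left.

No visible pair lies within a single segment. For the central segment, this holds because such a pair would lie between the first and last pairs of the run.

Every noncentral segment that is not outermost contains a window once the next letter outwards is added to it. The central segment contains a window unless it begins the piece. As windows are not nested, no pair can jump over a segment. Thus each visible pair joins two consecutive segments.

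On either side of the central segment, the windows supplied by every second segment are disjoint. The number of segments is therefore at most a constant $\sigma$ depending only on $K$.

**The sweep.** Within a piece, identify the two letters of each visible pair. Regard the segments as the vertices of a path, with the visible pairs on its edges and the remaining letters on half-edges. Lemma 3.5 gives a partial order extending the orders of the segments.

For each element $x$, count in each segment the elements below or equal to $x$. The resulting vector determines $x$. Sorting these vectors lexicographically gives a linear extension. List the pieces one after another in these orders, keeping the two letters of each visible pair next to each other.

Each run lies in one segment, and distinct runs lie in distinct pieces, in their original order. So the hidden letters keep their order.

Now consider an initial segment of the new order that ends in the piece $X'\setminus X$. An arc leaving it must leave $X$, leave $X'$, or have both ends in the piece. The first two kinds account for at most $2K$ arcs. The initial segment meets every segment of the piece in a prefix, so the third kind consists of at most $2\sigma$ arcs between consecutive positions and at most one matching arc. We may take $c=2K+2\sigma+1$.

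It remains to check that the order is definable. Use as parameters the set $T'$, the last pairs of arches, the segment numbers, and the union over $k\in T'$ of the parts of the $X_k$ inside their balls. Each nonempty member of the chain is then definable from the visible pair that indexes it, which defines the order of the pieces. Within a piece, the partial order is a transitive closure, and comparing two entries of the vectors amounts to comparing two prefixes by inclusion. ∎

### 3.3 Proof of Theorem 3.2

Relative to a sweep of width $c$, the arcs are intervals that cover each position at most $2c$ times. They can therefore be coloured with $2c$ colours so that intersecting intervals have different colours. At each position, record the following for every incident arc:

- its colour;
- whether it leads to the successor, the predecessor or the partner;
- whether it points forwards or backwards in the sweep.

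A *certificate* consists of parameters $\bar Z$ for which $\theta$ defines a sweep of width $c$, together with such records. It is a labelling of the positions by a fixed finite alphabet, and being a certificate is definable.

Given a labelled word with a matching that has a certificate, take its lexicographically least certificate. List the letters in the order of the corresponding sweep, with all their labels. We call the resulting word the *code*.

In a code, the other end of an arc is the nearest position, in the recorded direction, that mentions the same colour. So $\mu$, the original successor relation, and hence the original order are definable in the code. In particular, the code determines the structure.

A word is a code exactly when this decoding gives a word with a matching, the labels form its least certificate, and $\theta$ defines the order in which the word is written. All of this is definable without $\mu$. Thus the codes of the structures satisfying any given MSO sentence form a regular language.

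Condition (H) can be checked on the code, since a sweep preserves the order of the hidden letters. A deterministic automaton with one counter performs this check. By Propositions 3.3 and 3.4, the decorated bridges with any given definable property are in weight-preserving bijection with a deterministic context-free language. Their generating function is algebraic.

The relation $\mu_S$ and the parity of $|T\setminus S|$ are definable. Hence (3.2) expresses the required series as a difference of two algebraic series. ∎

## 4 Grid classes of general pseudoforests

Let $G_M$ be a pseudoforest. We may assume that $M$ is oriented, by a reduction that goes back to Waton (see [6, Section 2]). We recall the argument.

Replace each entry $1$ or $-1$ by a $2\times2$ block with that entry on its increasing or decreasing diagonal, respectively, and each $0$ by a zero block. The new graph is a double cover of $G_M$, hence a pseudoforest, and the signs $(-1)^i,(-1)^j$ orient the new matrix. Its class is clearly contained in $\mathrm{Grid}(M)$.

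Conversely, given an $M$-gridded permutation, draw in each nonzero cell a continuous strictly monotone curve from corner to corner through its points. These curves are homeomorphisms between column intervals and row intervals. Their composition around a cycle has a fixed point. Transporting this point through the component, or any point if the component is a tree, gives a line in every column and row such that the lines cross on the curves. After sliding points off the lines if necessary, this is a gridding for the new matrix.

### 4.1 Gridded permutations as bridges

In each cycle $v_1,\dots,v_\ell$ of $G_M$, write $e_r=v_rv_{r+1}$ for $1\le r<\ell$, and $e_0=e_\ell=v_\ell v_1$. Replace $e_0$ by a half-edge at $v_1$, which is an up letter, and a half-edge at $v_\ell$, which is a down letter. All remaining edges of $G_M$ are flat letters. Each point of $e_0$ gives one element on each half-edge.

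By Lemma 3.5, a gridded permutation gives a partial order $\lhd$ on the elements of each component. Treat the components in a fixed order. In each one, repeatedly remove a minimal element and write down its letter, with the following priorities:

- flat letters come first, in a fixed order;
- down is preferred to up when the current height is positive, and up is preferred to down otherwise.

The result is the *canonical bridge* $w$ of the gridded permutation. It determines all the orders $<_v$, so the encoding is injective. The pairs of $w$ are the points of the opened edges, and we identify the two.

The priorities have the following consequence:

$$\text{if } j<i \text{ and } a_i \text{ precedes } b_j \text{ in } w, \text{ then } a_i\lhd b_j. \tag{4.1}$$

Indeed, the height just before $a_i$ is positive, so $a_i$ was the only minimal element when it was written. The same statement holds with $a$ and $b$ exchanged.

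Let $L$ be the number of vertices of $G_M$, and set
$$D=2L+3,\qquad K=(L+1)D.$$
Bottlenecks now refer to this value of $K$, which satisfies $K\ge6L$.

**Proposition 4.1.** *Let $w$ be the canonical bridge of $(\pi,g)$, and let $g'$ be any $M$-gridding of $\pi$. If $g'$ puts the points $k$ and $k+1$ in different cells, then both are bottlenecks of $w$.*

### 4.2 Proof of Proposition 4.1

If $k$ and $k+1$ lie in different arches, both belong to $E(w)$. So suppose that they lie in one arch $[s,s']$. By symmetry, we may assume that this arch begins with an up letter.

Call a gap between two horizontally consecutive points a *break* if their $g'$-columns differ. Likewise, a gap between two vertically consecutive points is a break if their $g'$-rows differ. There are at most $L$ breaks.

Along $e_0$, both coordinates of the $g'$-cell vary monotonically. The arch is therefore divided into at most $L+1$ intervals, called *blocks*, each lying in its own $g'$-cell. A block $J$ is *long* if $d(\min J,\max J)\ge D$.

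**Chains.** For a point $x$ in $e_{r-1}$, let $f(x)$ be the first point of $e_r$ after $x$ in $<_{v_r}$, when there is one. The map $f$ is weakly increasing on each cell.

Let $s<i\le s'$. Then $a_i$ precedes $b_{i-1}$. By (4.1) and Lemma 3.5, the points $f(i),\dots,f^\ell(i)$ exist, and $f^\ell(i)$ is the least $j$ with $a_i\lhd b_j$. Using (4.1) again,

$$\Phi(i):=f^\ell(i)=\min\{j: a_i\text{ precedes }b_j\}.$$

In particular, $s\le\Phi(i)<i$, and $\Phi(i)$ is adjacent to $i$.

The *link* of $i$ at $v_r$ is the interval of $<_{v_r}$ from $f^{r-1}(i)$ to $f^r(i)$. We claim that

$$\text{if }\Phi(i)<\Phi(i'),\text{ then at every }v_r\text{ the link of }i\text{ ends before the link of }i'\text{ begins.} \tag{4.2}$$

Indeed, monotonicity gives $f^r(i)<f^r(i')$ for every $r$. Since $f^r(i')$ is the first point of $e_r$ after $f^{r-1}(i')$, the point $f^r(i)$ comes before $f^{r-1}(i')$.

The next lemma is where we use that each component of the second gridding has at most one cycle.

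**Lemma 4.2.** *The $g'$-cells of distinct long blocks lie in distinct components of $G_M$.*

*Proof.* Let $J$ be long, and put $i_h=\Phi^h(\max J)$ for $0\le h\le2L+2$. Since $d(i_h,\max J)\le h<D$, these points exist, strictly decrease, and remain in $J$.

Group $i_0,\dots,i_{2L+1}$ into $L+1$ consecutive couples. At each $v_r$, the two links of a couple span an interval, and by (4.2) different couples span disjoint intervals. Hence some couple $(i_h,i_{h+1})$ spans no break at any $v_r$. Put $y_r=f^r(i_h)$ and $z_r=f^r(i_{h+1})$. The four points

$$z_{r-1}<_{v_r}z_r<_{v_r}y_{r-1}<_{v_r}y_r$$

lie in a single $g'$-column if $v_r$ is a column, and in a single $g'$-row otherwise. Call this column or row $u_r$.

For $1\le r<\ell$, the points $y_r$ and $z_r$ lie in the $g'$-cell $u_ru_{r+1}$. The points $y_0$, $y_\ell=z_0$ and $z_\ell$ all belong to $J$, whose cell is therefore $u_\ell u_1$. So $u_1,\dots,u_\ell$ is a closed walk in $G_M$.

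Cyclically consecutive edges of this walk are distinct. Otherwise $z_{r-1},z_r,y_{r-1}$ would share a $g'$-cell for some $r$, and would be monotone. The point $z_r$ would then lie in the rectangle spanned by the other two. That rectangle is inside the $g$-cell $e_{r-1}$, whereas $z_r$ is in $e_r$.

The walk must therefore go round the unique cycle $Z$ of its component, visiting each vertex of $Z$ exactly $\ell/|Z|$ times. The map $v_r\mapsto u_r$ weakly preserves the left-to-right order of columns and the bottom-to-top order of rows. A weakly increasing surjection between two given finite ordered sets, with fibres of equal size, is unique. Hence the component determines all the $u_r$. It thus determines the cell $u_\ell u_1$, and so the block $J$. ∎

**The separating set.** Suppose that no long block lies in $[s,k]$. Then $d(s,k+1)\le LD\le K$, and $X=\{1,\dots,s-1\}$ shows that both $k$ and $k+1$ are bottlenecks. If no long block lies in $[k+1,s']$, use $X=\{1,\dots,s'\}$ instead.

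Otherwise, let $J$ be the last long block in $[s,k]$, and let $J'$ be the first long block in $[k+1,s']$. Then $d(\max J,\min J')\le K$. Let $X$ consist of all pairs up to $\max J$, together with those pairs between $J$ and $J'$ whose $g'$-cell lies in the same component as the cell of $J$. The first condition of Definition 3.1 holds for both $k$ and $k+1$.

It remains to count the changes of membership between consecutive non-flat letters. They all occur inside the arch, and they are of the following kinds.

- **Factors $a_ia_{i+1}$ and $b_ib_{i+1}$.** A change requires a boundary between blocks. There are at most $L$ changes of each of these two kinds.

- **Factors $a_ib_j$.** Here $j=\Phi(i)$, and distinct factors have distinct $j$. Adjacent pairs cannot lie on opposite sides of a long block, so at a change both $i$ and $j$ lie in $[\min J,\max J']$. By Lemma 4.2 and the definition of $X$, their $g'$-cells are in different components. Some link of $i$ must then contain a break, since otherwise the $g'$-cells of $i,f(i),\dots,f^\ell(i)$ would successively share a vertex. By (4.2), there are at most $L$ such changes.

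- **Factors $b_ja_i$.** Such a factor ends a factor $a_{i-1}b_{j'}\cdots b_ja_i$. At a change, either $i-1$ and $i$ differ in membership, or the longer factor contains an up–down or down–down change. These witnesses are distinct for distinct $i$, so there are at most $3L$ such changes.

The total is at most $6L\le K$. ∎

### 4.3 Proof of Theorem 1.3

Order the griddings of a permutation lexicographically, first by the column indices read from left to right, and then by the row indices read from bottom to top. We show that one MSO sentence about $(w,\mu_{B(w)})$ says that $w$ is the canonical bridge of a permutation with its least gridding.

**Canonical bridges.** The last pair of every arch is a bottleneck. So a prefix has height $0$ exactly when it has no non-flat letter, or when its last up letter and its last down letter are matched by $\mu$. The height of any other prefix has the sign of the first non-flat letter after its longest prefix of height $0$. Thus the sign of the height is definable.

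The order $\lhd$ is the transitive closure of the relation "$x<y$ and the letters at $x$ and $y$ share a vertex". We can therefore require that the components occur in the prescribed order, that each contributes a bridge, and that every letter obeys the priority rule. These conditions characterize the canonical bridges.

**Other griddings.** The positions whose letters are incident to a column correspond bijectively to the points of the permutation. Their left-to-right order is definable from the column numbers, the signs and $<$. The same holds for rows and the bottom-to-top order.

An assignment of cells to the points is thus given by column labels on the first set of positions and row labels on the second. A flat letter carries both labels, and a non-flat letter carries one. We claim that the assignment is an $M$-gridding if and only if the following three conditions hold.

1. The column labels weakly increase from left to right, and the row labels weakly increase from bottom to top.
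2. Consecutive occurrences of the same non-flat letter have the same label, unless both belong to bottlenecks.
3. The assignment restricts to an $M$-gridding of the points given by flat letters and bottlenecks.

These conditions are definable. For the third, $\mu$ joins the two coordinates of each bottleneck. They are necessary by Proposition 4.1.

To see that they are sufficient, take a maximal interval of pairs that are not bottlenecks. It lies inside an arch, between two bottlenecks $x$ and $y$. By condition 2, all its points are assigned the common cell of $x$ and $y$. The rectangle spanned by $x$ and $y$ lies in a single cell of the original gridding. The points inside it are therefore exactly those of the interval, and together with $x$ and $y$ they form a monotone sequence. So $x$ and $y$ are consecutive in their cell of the restricted gridding, and inserting the interval between them keeps that cell monotone. This proves the claim.

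We can now quantify over all $M$-griddings and require that none be smaller than the one given by the letters of $w$. The bridges satisfying the resulting sentence are in bijection with $\mathrm{Grid}(M)$. Give flat letters weight $t^2$ and the other letters weight $t$. By Theorem 3.2, $F_M(t^2)$ is algebraic, and hence so is $F_M(t)$. ∎

## 5 Conclusion

Forgetting the gridding preserves algebraicity when every component of the row-column graph has at most one cycle. With two cycles per component, it can destroy D-finiteness. The positive result rests on the fact that a second gridding can separate consecutive points of an opened cell only at bottlenecks of the associated bridge. The construction is effective, although the automata are far too large for practical use.

Two questions remain. Is the generating function of every monotone grid class differentially algebraic? Is there a non-D-finite example with a connected row-column graph?
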